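\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\D}{\mathsf{D}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\step}[2]{\smallskip\textbf{Step #1.} \emph{#2}.}
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

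\title{Universal dispersion at prescribed mass:\\ fractional Schr\"odinger equations of logarithmic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-time behaviour of the solutions to
$$i\partial_t u=(-\Delta)^s u+\lambda u\log|u|^2\quad\hbox{in $\R\times\R^N$},$$
where $N\ge1$, $s\in(\frac12,1]$ and $\lambda>0$. For every nonzero datum in $H^s(\R^N)$ with a finite moment of some positive order, the mass spreads at the rate $t(\log t)^{1-1/(2s)}$, and the rescaled density converges weakly in $L^1$ to one explicit profile, proportional to $\exp\big(-\frac{2s-1}{2s}|y|^{2s/(2s-1)}\big)$. We also find the limiting distribution of frequencies and the growth of the kinetic energy up to a bounded error. The case $s=1$, with a finite second moment, is due to Carles and Gallagher. The lens transform on which their proof rests has no fractional counterpart, and we replace it with a Lyapunov functional in phase space. For $s=1$, we also show that their convergence holds strongly in $L^1$.
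\end{abstract}

\tableofcontents

\section{Introduction}

We consider the fractional logarithmic Schr\"odinger equation
\begin{equation}\label{eq_main}
i\partial_t u=(-\Delta)^s u+\lambda u\log|u|^2\quad\hbox{in $\R\times\R^N$},\qquad u(0)=u_0,
\end{equation}
where $N\ge1$, $s\in(0,1]$ and $\lambda\neq0$. The flow preserves the mass and the energy
$$m=\int_{\R^N}|u|^2\dd x,\qquad \int_{\R^N}|(-\Delta)^{s/2}u|^2\dd x+\lambda\int_{\R^N}|u|^2\log|u|^2\dd x.$$
If $\lambda<0$, the energy has minimizers of prescribed mass, and they generate standing waves. If $\lambda>0$, the energy is unbounded below on every $L^2$-sphere, because a dilation by a factor $\tau$ lowers its second term by $\lambda Nm\log\tau$. A solution that spreads must convert this amount into kinetic energy, so the nonlinearity never becomes negligible. Our aim is to describe the resulting motion. For $s>\frac12$, it turns out that every solution spreads, and that the limiting density retains nothing of $u_0$ but its mass.

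\subsection{Some literature}

When $s=1$, equation \eqref{eq_main} goes back to \cite{BBM}, and its Cauchy problem was solved by Cazenave and Haraux \cite{CH80}. For $\lambda<0$, the normalized ground states are Gaussians, and their stability was studied in \cite{Caz}. For $\lambda>0$, Carles and Gallagher \cite{CG} proved that, if $u_0\in H^1(\R^N)$ and $|x|u_0\in L^2(\R^N)$, then $|u|^2$ spreads at the rate $t\sqrt{\log t}$ and, after rescaling, converges weakly in $L^1$ to a fixed Gaussian. Ferriere \cite{Fer} obtained a rate in a Wasserstein distance, and the same phenomenon was found for isothermal fluids in \cite{CCH}; see the survey \cite{Car}. These works use the fact that the Laplacian has a quadratic symbol. Gaussian data then remain Gaussian, which suggests the rate and the profile, and a lens transform removes the expansion exactly.

When $s<1$, this structure is lost. Gallo and Schino \cite{GS} point out its absence in the stationary problem, and construct minimizers of every mass for a class of sublinear nonlinearities that contains the case $\lambda<0$. The stability of standing waves is treated in \cite{Ard}, and the uniqueness and nondegeneracy of ground states in \cite{APZ}. The sign $\lambda>0$ lies outside this variational theory. Global solutions are constructed by Carles and Li \cite{CL}, but, as far as we know, neither a rate of dispersion nor an asymptotic profile was available for any $s<1$.

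\subsection{Asymptotic results}

From now on, $\lambda>0$ and $s\in(\frac12,1]$. For $\delta\in(0,1)$, let
$$\Sigma_\delta:=\Big\{u\in H^s(\R^N;\mathbb{C})\;\Big|\;\int_{\R^N}|x|^\delta|u|^2\dd x<\infty\Big\}.$$
Every $u_0\in\Sigma_\delta$ generates a unique global solution, see Proposition \ref{p_cauchy}. We set
$$b:=\frac{2s}{2s-1},\qquad \tau(t):=2s\,t\,(\lambda\log t)^{1/b},\qquad \Gamma_s(y):=\frac{e^{-|y|^b/b}}{\int_{\R^N}e^{-|z|^b/b}\dd z}.$$

\begin{Theorem}[Universal dynamics]\label{t_main}
Let $N\ge1$, $s\in(\frac12,1]$, $\lambda>0$, and $u_0\in\Sigma_\delta$ for some $\delta\in(0,1)$, with $m:=|u_0|_2^2>0$. As $t\to+\infty$, the solution of \eqref{eq_main} has the following properties.
\begin{itemize}
\item[(i)] The rescaled density converges to $\Gamma_s$:
$$\varrho(t,y):=\frac{\tau(t)^N}{m}\,\big|u\big(t,\tau(t)y\big)\big|^2\rightharpoonup\Gamma_s(y)\quad\hbox{weakly in $L^1(\R^N)$}.$$
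\item[(ii)] The kinetic energy satisfies
$$|(-\Delta)^{s/2}u(t)|_2^2=\lambda Nm\Big(\log t+\frac{2s-1}{2s}\log\log t\Big)+O(1).$$
\item[(iii)] For every bounded continuous function $\varphi$,
$$\frac1m\int_{\R^N}\varphi\Big(\frac{\xi}{(\lambda\log t)^{1/(2s)}}\Big)|\hat u(t,\xi)|^2\dd\xi\to\int_{\R^N}\varphi\big(|y|^{b-2}y\big)\,\Gamma_s(y)\dd y.$$
\end{itemize}
\end{Theorem}

\begin{Remark}\rm
Some comments are in order.
\begin{itemize}
\item No smallness or symmetry is required, and $\delta$ is arbitrarily small. For $s=1$, the latter weakens the hypothesis of \cite{CG}.
\item For $s<1$, the profile decays faster than every Gaussian, although the kernel of $(-\Delta)^s$ has algebraic tails. The function $\Gamma_s^{1/(2s)}$ has the form of the extremals of the optimal $L^{2s}$ logarithmic Sobolev inequality \cite{DD}.
\item We do not treat $s\le\frac12$. The proof uses the strict convexity of $|\xi|^{2s}$, and $b\to\infty$ as $s\to\frac12^+$.
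\end{itemize}
\end{Remark}

The rate and the profile can be guessed as follows. In suitable units, $u$ behaves like a gas of particles with momentum $\xi$ and velocity $v=|\xi|^{2s-2}\xi$, driven by the force $-\nabla\log|u|^2$. If the gas expands self-similarly, then $v=\dot\tau y$ with $y=x/\tau$, and Newton's law becomes
$$(b-1)\,\tau\,\dot\tau^{b-2}\,\ddot\tau\;|y|^{b-2}y=-\nabla\log\varrho.$$
Separating the variables gives $\tau$ and $\Gamma_s$.

A proof must overcome three difficulties. The first is that the gas picture is only approximate. We justify it with the Husimi transform (see \cite{LP}) at a growing scale $t^\sigma$, where $\frac1{2s}<\sigma<1$. This choice makes all the errors integrable in time.

The second is that the natural modulated energy, in the sense of \cite{Bre} and of the pseudo-energy of \cite{CG}, contains the moment of order $b$ of $|u|^2$. Because of the algebraic tails, this moment cannot be expected to be finite when $b$ is large. We therefore compare $v$, not with $x/t$, but with an exact solution $X$ of the Burgers equation that agrees with $x/t$ to high accuracy in the bulk and grows very slowly at infinity. Its gradient produces terms of the right sign, in a way that recalls Graf's vector field in many-body scattering \cite{Graf}.

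The third is that the profile is selected by terms that are smaller than the kinetic energy by a factor $\log t$. We reach this precision in two steps. A first functional gives the leading order. A correction of it, obtained by completing a square, gives a bounded entropy and a finite total dissipation.

\subsection{Further results and examples}

Theorem \ref{t_main} excludes any localized component, such as a standing or travelling wave, and gives the growth of all the lower Sobolev norms.

\begin{Corollary}[Local decay and Sobolev norms]\label{c_norms}
In the setting of Theorem \ref{t_main}, we have $\int_{A_t}|u(t)|^2\dd x\to0$ whenever $|A_t|=o(\tau(t)^N)$. Moreover, for $0<r\le s$,
$$\lim_{t\to+\infty}\frac{|(-\Delta)^{r/2}u(t)|_2^2}{(\lambda\log t)^{r/s}}=m\int_{\R^N}|y|^{2r(b-1)}\,\Gamma_s(y)\dd y.$$
\end{Corollary}

For example, if $s=\frac34$, then the rate is $\frac32t(\lambda\log t)^{1/3}$ and the profile is a multiple of $e^{-|y|^3/3}$. If $s=\frac23$, they are $\frac43t(\lambda\log t)^{1/4}$ and a multiple of $e^{-|y|^4/4}$.

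Weak convergence leaves room for persistent oscillations of the density. In the local case we can rule them out. To our knowledge, only weak convergence was known there for general data.

\begin{Theorem}[Strong convergence in the local case]\label{t_strong}
Let $s=1$, $\lambda>0$, and $u_0\in H^1(\R^N)\setminus\{0\}$ with $|x|u_0\in L^2(\R^N)$. Then, as $t\to+\infty$,
$$\int_{\R^N}\varrho(t)\log\frac{\varrho(t)}{\Gamma_1}\dd y\to0\qquad\hbox{and}\qquad|\varrho(t)-\Gamma_1|_1\to0.$$
\end{Theorem}

We do not know whether strong convergence holds for $s<1$.

\paragraph{Outline of the paper.} Section \ref{s_prel} fixes the normalization and collects some inequalities. Section \ref{s_cauchy} deals with the Cauchy problem, and Section \ref{s_phase} with the evolution in phase space. Theorem \ref{t_main} and Corollary \ref{c_norms} are proved in Section \ref{s_profile}, and Theorem \ref{t_strong} in Section \ref{s_strong}.

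\paragraph{Notations.} We write $|\cdot|_q$ for the norm of $L^q(\R^N)$, $\jp{x}:=\sqrt{1+|x|^2}$, and $\hat u$ for the unitary Fourier transform. Integrals without a domain are over $\R^N$. The positive constants $c$, $C$ and $\eps_0$ may depend on $N$, $s$, $u_0$ and on fixed parameters or test functions, but not on $t$. They may change from line to line. We write $A\simeq B$ if $cB\le A\le CB$.

\section{Preliminaries}\label{s_prel}

Set $a:=2s\in(1,2]$, so that $\frac1a+\frac1b=1$ and $b\ge2$, and let
$$p(\xi):=\frac{|\xi|^a}{a},\qquad\Psi(v):=\frac{|v|^b}{b}.$$
The maps $\nabla p$ and $\nabla\Psi$ are inverse to each other. If $u$ solves \eqref{eq_main}, write
$$u(t,x)=\sqrt{m}\,c_0^{N/2}\,e^{-i\lambda t\log(mc_0^N)}\,\tilde u(\lambda t,c_0x),\qquad c_0:=(\lambda/a)^{1/a}.$$
Dropping the tilde, we are led to
\begin{equation}\label{eq_norm}
i\partial_tu=p(D)u+u\log|u|^2,\qquad|u_0|_2=1,
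\end{equation}
where $D=-i\nabla$. We work with \eqref{eq_norm} in the rest of the paper, and we put
$$\rho:=|u|^2,\qquad T:=\int p(\xi)|\hat u|^2\dd\xi,\qquad S:=\int\rho\log\rho\dd x,\qquad E:=T+S,$$
$$\omega(t):=(a\log t)^{1/b},\qquad\tau(t):=t\,\omega(t),\qquad\varrho(t,y):=\tau^N\rho(t,\tau y).$$
Our statements do not change if a scale is replaced with an asymptotically equivalent one. Hence, in Theorem \ref{t_main}, we have to prove that $\varrho\rightharpoonup\Gamma_s$, that $T=N\log\tau+O(1)$, and that (iii) holds with the frequency scale $\omega^{b-1}$.

\medskip

Since $\nabla p$ is H\"older continuous on $\R^N$ with exponent $a-1$,
\begin{equation}\label{eq_taylor}
0\le p(\zeta\,|\,\xi):=p(\zeta)-p(\xi)-\nabla p(\xi)\cdot(\zeta-\xi)\le C|\zeta-\xi|^a.
\end{equation}
For $v,X\in\R^N$ and $\xi=\nabla\Psi(v)$, define
$$e(v,X):=p(\xi)-X\cdot\xi+\Psi(X),\qquad d(v,X):=\big(\nabla\Psi(v)-\nabla\Psi(X)\big)\cdot(v-X).$$
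Note that $e(v,X)=\Psi(X)-\Psi(v)-\nabla\Psi(v)\cdot(X-v)$. The eigenvalues of $D^2\Psi(z)$ are comparable with $|z|^{b-2}$, so Taylor's formula gives the standard bounds
\begin{equation}\label{eq_equiv}
\begin{gathered}
e(v,X)\simeq d(v,X)\simeq(|v|+|X|)^{b-2}|v-X|^2\ge|v-X|^b,\\
|\nabla\Psi(v)-\nabla\Psi(X)|\le C(|v|+|X|)^{b-2}|v-X|.
\end{gathered}
\end{equation}

\begin{Lemma}[Completing the square]\label{l_square}
For all sufficiently small $h>0$ and all $v,X\in\R^N$,
\begin{multline*}
d(v,X)-2(b-1)h\,\nabla\Psi(X)\cdot(v-X)+(b-1)h^2(1+Ch)|X|^b\\
\ge c\,(|v|+|X|)^{b-2}\,|v-(1+h)X|^2,
\end{multline*}
where $c$ and $C$ depend only on $b$ and $N$.
\end{Lemma}

\pf{Proof} The case $X=0$ is clear. By homogeneity, assume $|X|=1$, and let $z:=v-X$. By \eqref{eq_equiv}, $d\ge c(1+|z|)^{b-2}|z|^2$. Hence there is $A\ge1$ such that $2(b-1)h|z|\le d/2$ when $|z|\ge Ah$. For such $z$ we also have $|z-hX|\le2|z|$, and the claim follows.

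If $|z|\le Ah\le\frac12$, then $d=z\cdot Mz+O(h^3)$, where $M:=D^2\Psi(X)\ge\mathrm{Id}$ and $MX=(b-1)X$. Therefore
$$d-2(b-1)h\,X\cdot z+(b-1)h^2=(z-hX)\cdot M(z-hX)+O(h^3),$$
and we conclude by taking $C$ large. \QED

Finally, we recall some properties of the entropy. If $\rho$ and $\pi$ are probability densities, then the Csisz\'ar--Kullback inequality states that
\begin{equation}\label{eq_gibbs}
\int\rho\log\frac\rho\pi\ge\frac12|\rho-\pi|_1^2\ge0.
\end{equation}
Applying it with $\frac12\pi\,(1+\mathbf{1}_A/\int_A\pi)$ in place of $\pi$, we obtain
\begin{equation}\label{eq_entr_set}
\log\Big(1+\frac1{\int_A\pi}\Big)\int_A\rho\le\log2+\int\rho\log\frac\rho\pi
\end{equation}
for every measurable set $A$ with $\int_A\pi>0$. By Jensen's inequality, convolution with a probability density does not increase $\int\rho\log\rho$.

\section{The Cauchy problem}\label{s_cauchy}

We follow the approximation scheme of \cite{CH80}, see also \cite{CG,CL}. We include the proof because the approximate solutions are needed later. Let $f(z):=z\log|z|^2$ and
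$$l_n(r):=\max\{-n,\min\{\log r,n\}\},\qquad f_n(z):=z\,l_n(|z|^2),\qquad F_n(r):=\int_0^rl_n.$$
Choose $u_{0,n}\in\mc{C}_c^\infty(\R^N)$ converging to $u_0$ in $\Sigma_\delta$. Since $f_n$ is globally Lipschitz, the problem
$$i\partial_tu_n=p(D)u_n+f_n(u_n),\qquad u_n(0)=u_{0,n},$$
has a unique solution $u_n\in\mc{C}(\R;H^a)\cap\mc{C}^1(\R;L^2)$, see \cite[Chapter 4]{CH98}. It preserves the mass and the quantity $\int p|\hat u_n|^2+\int F_n(|u_n|^2)$.

\begin{Proposition}\label{p_cauchy}
If $u_0\in\Sigma_\delta$, then \eqref{eq_norm} has a unique solution $u\in\mc{C}(\R;H^s)\cap L^\infty_{\rm loc}(\R;\Sigma_\delta)$. The mass and $E$ are conserved. The sequence $u_n$ is bounded in $L^\infty_{\rm loc}(\R;\Sigma_\delta)$, and $u_n(t)\to u(t)$ in $H^s$ for every $t$. Moreover,
\begin{equation}\label{eq_crude}
T(t)\le C\log t,\qquad\mc{M}(t):=\int\jp{x}^\delta\rho\dd x\le Ct^2\qquad\hbox{for $t\ge3$}.
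\end{equation}
\end{Proposition}

\pf{Proof} We divide the argument into three steps.

\step{1}{Local bounds} Since $|\im(z\bar z')|\le\min\{|z|,|z'|\}\,|z-z'|$, we have
\begin{equation}\label{eq_CH}
\big|\im\big[(f_n(z)-f_n(z'))(\bar z-\bar z')\big]\big|=\big|l_n(|z|^2)-l_n(|z'|^2)\big|\,|\im(z\bar z')|\le2|z-z'|^2,
\end{equation}
and the same holds for $f$. Comparing $u_n$ with its translates, we get
$$|u_n(t,\cdot+z)-u_n(t)|_2\le e^{2|t|}\,|u_{0,n}(\cdot+z)-u_{0,n}|_2.$$
Thus $u_n$ is bounded in $L^\infty_{\rm loc}(\R;H^s)$.

For $j\ge1$, the function $\theta:=\min\{\jp{x}^\delta,j\}$ satisfies $|\theta(x)-\theta(x')|\le\min\{|x-x'|,|x-x'|^\delta\}$. If $s<1$, the integral representation of $(-\Delta)^s$ gives
\begin{equation}\label{eq_moment}
\Big|\frac{\rm d}{{\rm d}t}\int\theta|u_n|^2\Big|\le C\iint|\theta(x)-\theta(x')|\,\frac{|u_n(x)|\,|u_n(x)-u_n(x')|}{|x-x'|^{N+a}}\le C\|u_n\|_{H^s}.
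\end{equation}
Here we used the Cauchy--Schwarz inequality for $|x-x'|\le1$, and $\delta<a$ for $|x-x'|>1$. If $s=1$, the same bound follows from an integration by parts. Letting $j\to\infty$, we see that $u_n$ is bounded in $L^\infty_{\rm loc}(\R;\Sigma_\delta)$.

\step{2}{Convergence} By the H\"older and Sobolev inequalities, $\Sigma_\delta$ embeds in $L^q$ for all $q$ close to $2$. For small $\eps>0$,
$$|f(z)|+n\,|f_n(z)-f(z)|\le C_\eps\big(|z|^{1-\eps}+|z|^{1+\eps}\big).$$
Hence $f_n(u_n)-f(u_n)\to0$ in $L^\infty_{\rm loc}(\R;L^2)$. By \eqref{eq_CH} for $f$ and Gronwall's lemma, $u_n$ converges in $L^2$, locally uniformly in time, to a solution $u\in L^\infty_{\rm loc}(\R;\Sigma_\delta)$. The same estimate gives uniqueness.

By interpolation, $u_n(t)\to u(t)$ in $L^q$ for $q$ close to $2$, so $\int F_n(|u_n(t)|^2)\to S(t)-1$. Lower semicontinuity yields $E(t)\le E(0)$. By uniqueness, we may exchange the times $0$ and $t$, and so equality holds. It follows that the $H^s$-norm of $u_n(t)$ converges to that of $u(t)$, whence strong convergence. As $S$ is continuous in time, so is $T$, and therefore $u\in\mc{C}(\R;H^s)$.

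\step{3}{Growth} We use \eqref{eq_gibbs} with $\pi$ proportional to $\exp(-\jp{x}^\delta/\mc{M})$ and get $S\ge-C-\frac N\delta\log\mc{M}$. Thus $T\le C+C\log\mc{M}$. By \eqref{eq_moment}, $\mc{M}(t)\le C+C\int_0^t\sqrt{1+\log\mc{M}}$, and \eqref{eq_crude} follows. \QED

\section{A balance law in phase space}\label{s_phase}

Fix $\sigma\in(\frac1a,1)$, and then $\gamma>0$ so small that
\begin{equation}\label{eq_gamma}
b\gamma<\delta,\qquad\frac{3\gamma}\delta<a\sigma-1,\qquad\gamma<1-\sigma.
\end{equation}
Let $\phi_\ell(z):=(\pi\ell^2)^{-N/4}e^{-|z|^2/(2\ell^2)}$. For $w\in L^2(\R^N)$, we define
\begin{align*}
V[w](x,\xi)&:=(2\pi)^{-N/2}\int w(z)\,\phi_\ell(z-x)\,e^{-iz\cdot\xi}\dd z\\
&\phantom{:}=(2\pi)^{-N/2}\int\hat w(\zeta)\,\hat\phi_\ell(\xi-\zeta)\,e^{ix\cdot(\zeta-\xi)}\dd\zeta.
\end{align*}
For $t\ge3$, we take $\ell:=t^\sigma$ and set $V:=V[u(t)]$ and $H:=|V|^2$. By Plancherel's theorem, $H$ is a probability density on $\R^{2N}$ with marginals
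\begin{equation}\label{eq_marg}
\int H\dd\xi=\rho*\phi_\ell^2=:\rho_\ell,\qquad\int H\dd x=|\hat u|^2*\hat\phi_\ell^2.
\end{equation}
We will write
$$\av{q}:=\iint q\,H\dd x\dd\xi,\qquad v:=\nabla p(\xi),\qquad\D:=\partial_t+v\cdot\nabla_x.$$
Observe that $|v|^b=|\xi|^a$. From \eqref{eq_marg}, \eqref{eq_taylor}, the evenness of $\hat\phi_\ell$, and \eqref{eq_crude}, we obtain
\begin{equation}\label{eq_Hmom}
\av{p(\xi)}=T+O(\ell^{-a}),\qquad\av{\jp{\xi}^a}\le C\log t,\qquad\av{\jp{x}^\delta}\le Ct^2.
\end{equation}

\begin{Definition}\rm
A function $q=\Theta(t,x)+Y(t,x)\cdot\xi$, with $\Theta$ of class $\mc{C}^1$ and $Y$ of class $\mc{C}^2$, is \emph{admissible} if, for $t\ge3$,
$$|\Theta|+|Y|+|\partial_t\Theta|+|\partial_tY|\le Ct^\gamma\jp{x}^\gamma,\qquad|\nabla\Theta|+|\nabla Y|\le Ct^{\gamma-1},\qquad|\Delta Y|\le Ct^{\gamma-2}.$$
\end{Definition}

\begin{Proposition}[Balance law]\label{p_bal}
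If $q$ is admissible, then $\av{q}$ is locally absolutely continuous on $[3,\infty)$ and, for some $\eps_0>0$,
$$\frac{\rm d}{{\rm d}t}\av{q}=\av{\D q}+\int\rho_\ell\dive Y\dd x+O(t^{-1-\eps_0}).$$
\end{Proposition}

\pf{Proof} In Steps 1--3 we work with $u_n$ and omit the index from $u$, $\rho$, $V$ and $H$.

\step{1}{The linear part} Let $\ell$ be fixed for the moment. Expanding $p(\zeta)$ around $\xi$ in the second formula for $V$, we find
$$V[p(D)u]=p(\xi)V-iv\cdot\nabla_xV+\mc{R},$$
where
$$\mc{R}:=(2\pi)^{-N/2}\int p(\zeta\,|\,\xi)\,\hat u(\zeta)\,\hat\phi_\ell(\xi-\zeta)\,e^{ix\cdot(\zeta-\xi)}\dd\zeta.$$
Consequently,
\begin{equation}\label{eq_transport}
\partial_tH+v\cdot\nabla_xH=2\im(\overline V\mc{R})+2\im\big(\overline V\,V[f_n(u)]\big).
\end{equation}
By Plancherel's theorem in $x$, \eqref{eq_taylor}, and $\ell\ge1$,
\begin{equation}\label{eq_R}
\iint\jp{\xi}^a|\mc{R}|^2\le C\iint\jp{\xi}^a\,|\zeta-\xi|^{2a}\,|\hat u(\zeta)|^2\,\hat\phi_\ell(\xi-\zeta)^2\dd\zeta\dd\xi\le C\ell^{-2a}\|u\|_{H^s}^2.
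\end{equation}

\step{2}{The nonlinear part} We now use Plancherel's theorem in $\xi$. Since $\bar uf_n(u)$ is real, the last term in \eqref{eq_transport} has zero integral in $\xi$. Its first moment is
$$2\im\int\xi\,\overline V\,V[f_n(u)]\dd\xi=\int l_n(\rho(z))\,\nabla_z\big(\rho(z)\phi_\ell^2(z-x)\big)\dd z=-\nabla_x\big(P_n(\rho)*\phi_\ell^2\big),$$
where $P_n(r):=rl_n(r)-F_n(r)$. Note that $0\le P_n(r)\le r$ and $P_n(r)\to r$.

\step{3}{The motion of the window} We have $\int\xi H\dd\xi=\im(\bar u\nabla u)*\phi_\ell^2$ and $\partial_\ell\phi_\ell^2=\frac\ell2\Delta\phi_\ell^2$. Together with \eqref{eq_marg}, this shows that the derivative of $\av{q}$ with respect to $\ell$ is
$$W:=\iint\rho(z)\,\nabla\Theta(t,z+\ell x)\cdot x\,\phi_1^2(x)\dd x\dd z+\frac\ell2\av{\Delta Y\cdot\xi}.$$
We multiply \eqref{eq_transport} by $q$ and integrate. With $\ell=t^\sigma$, we arrive at
\begin{equation}\label{eq_bal_n}
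\frac{\rm d}{{\rm d}t}\av{q}=\av{\D q}+\int\big(P_n(\rho)*\phi_\ell^2\big)\dive Y\dd x+2\im\iint q\,\overline V\mc{R}+\dot\ell\,W.
\end{equation}
This is justified by inserting cut-off functions in $x$ and $\xi$ and removing them by dominated convergence. Indeed, $u_n\in H^1\cap\Sigma_\delta$, $|f_n(u_n)|\le n|u_n|$, and Young's inequality gives
\begin{equation}\label{eq_weights}
\jp{x}^\gamma\jp{\xi}+\jp{x}^{2\gamma}\jp{\xi}^{2-a}\le2\jp{x}^{b\gamma}+2\jp{\xi}^a.
\end{equation}

\step{4}{Conclusion} By Proposition \ref{p_cauchy} and $b\gamma<\delta$, we have $V[u_n(t)]\to V[u(t)]$ in $L^2$ with the weight $\jp{x}^{b\gamma}+\jp{\xi}^a$, with bounds that are locally uniform in $t$. In view of \eqref{eq_R} and \eqref{eq_weights}, we can pass to the limit in the integrated form of \eqref{eq_bal_n}. Thus \eqref{eq_bal_n} holds for $u$, with $\rho$ in place of $P_n(\rho)$.

It remains to estimate its last two terms. By \eqref{eq_R}, H\"older's inequality and \eqref{eq_Hmom},
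$$\Big|\iint q\,\overline V\mc{R}\Big|\le Ct^\gamma\,\av{\jp{x}^{b\gamma}}^{\frac1b}\,\av{\jp{\xi}^a}^{\frac1a-\frac12}\,\ell^{-a}(\log t)^{\frac12}\le Ct^{3\gamma/\delta-a\sigma}\log t.$$
Moreover, $|\dot\ell\,W|\le Ct^{\sigma-1}\big(t^{\gamma-1}+t^{\sigma+\gamma-2}\log t\big)$. Both bounds are $O(t^{-1-\eps_0})$ by \eqref{eq_gamma}. \QED

\section{The asymptotic profile}\label{s_profile}

Throughout this section, $t$ is sufficiently large.

\subsection{The comparison field}

Fix an even integer $k$ with $b/k\le\gamma$. We define $X=X(t,x)\in\R^N$ by
\begin{equation}\label{eq_X}
x=\big(t+|X|^k\big)X.
\end{equation}
The right-hand side is a smooth diffeomorphism in $X$. Let $\Pi$ be the orthogonal projection onto $x^\perp$. Differentiating \eqref{eq_X}, we get
$$\nabla X=\alpha\,\mathrm{Id}+(\beta-\alpha)\Pi,\qquad\partial_tX+(\nabla X)X=0,$$
where
$$\alpha:=\frac1{t+(k+1)|X|^k}\le\beta:=\frac1{t+|X|^k}\le\frac1t.$$
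We also have
$$|X|\le|x|^{\frac1{k+1}},\qquad|\nabla\Psi(X)|\,\beta\le t^{\gamma-1},\qquad|\nabla^2X|\le C|X|^{k-1}\beta^3\le Ct^{-2}.$$
Hence $\Psi(X)$ and $X\cdot\xi$ are admissible.

Since $\D X=(\nabla X)(v-X)$, $\Pi X=0$, and $\Pi\xi\cdot\Pi v\ge0$, we obtain
\begin{align}
\D\big(\Psi(X)\big)&=\alpha\,\nabla\Psi(X)\cdot(v-X),\label{eq_D1}\\
\D\big(\Psi(X)-X\cdot\xi\big)&=-\alpha\,d(v,X)-(\beta-\alpha)\,\Pi\xi\cdot\Pi v\le-\alpha\,d(v,X).\label{eq_D2}
\end{align}
Moreover,
\begin{equation}\label{eq_div}
\dive X\ge N\alpha,\qquad0\le1-t\alpha\le\min\Big\{1,\frac{(k+1)|X|^k}t\Big\}\le Ct^{-b/k}\,\Psi(X).
\end{equation}
Finally, taking $X$ as the variable of integration, we find, uniformly for $(\log t)^{-2}\le\eps\le1$,
\begin{equation}\label{eq_Z}
Z(t,\eps):=\int e^{-\eps\Psi(X)}\dd x=\int\frac{e^{-\eps\Psi(X)}}{\alpha\,\beta^{N-1}}\dd X=(1+o(1))\,t^N\eps^{-N/b}\int e^{-\Psi}.
\end{equation}

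\subsection{Time-independent estimates}

We introduce
$$B:=\av{\Psi(X)},\qquad\mc{K}:=\av{e(v,X)},\qquad\mc{F}:=E+\av{\Psi(X)-X\cdot\xi}+N\log t.$$
By \eqref{eq_Hmom},
\begin{equation}\label{eq_F}
\mc{F}=\mc{K}+S+N\log t+o(1).
\end{equation}
Applying \eqref{eq_gibbs} to $\rho_\ell$ and $e^{-\eps\Psi(X)}/Z$, and then \eqref{eq_Z}, we get
\begin{equation}\label{eq_Slow}
S\ge\int\rho_\ell\log\rho_\ell\ge-\eps B-N\log t+\frac Nb\log\eps-C\qquad\hbox{for $(\log t)^{-2}\le\eps\le1$}.
\end{equation}
Proposition \ref{p_bal} and \eqref{eq_D1} give
\begin{equation}\label{eq_B'}
B'=\av{\alpha\,\nabla\Psi(X)\cdot(v-X)}+O(t^{-1-\eps_0}).
\end{equation}

\begin{Lemma}[Leading order]\label{l_lead}
We have
\begin{equation}\label{eq_F'}
\mc{F}'\le-\av{\alpha\,d(v,X)}+Ct^{-1-\eps_0}
\end{equation}
and
\begin{equation}\label{eq_B}
B=\frac{aN}b\log t\;\Big(1+O\big((\log t)^{-\frac1{2b}}\big)\Big).
\end{equation}
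\end{Lemma}

\pf{Proof} By convexity, $\nabla\Psi(X)\cdot(v-X)\le\Psi(v)=|\xi|^a/b$. Hence \eqref{eq_B'} and \eqref{eq_Hmom} yield $B'\le Ct^{-1}\log t$, so that $B\le C(\log t)^2$. Since $E$ is constant, Proposition \ref{p_bal}, \eqref{eq_D2} and \eqref{eq_div} imply
$$\mc{F}'\le-\av{\alpha d}+\frac Nt\av{1-t\alpha}+Ct^{-1-\eps_0}\le-\av{\alpha d}+Ct^{-1-b/k}(\log t)^2+Ct^{-1-\eps_0}.$$
This is \eqref{eq_F'}, and it shows that $\mc{F}\le C$.

Now take $\eps=(\log t)^{-2}$ in \eqref{eq_Slow}. Together with \eqref{eq_F}, this gives
$$\mc{K}+|S+N\log t|\le C\log\log t.$$
Therefore
$$\av{|v|^b}=aT+o(1)=aN\log t+O(\log\log t),\qquad\av{|v-X|^b}\le C\log\log t,$$
where we used \eqref{eq_equiv}. Since $bB=\av{|X|^b}$, Minkowski's inequality yields \eqref{eq_B}. \QED

The expected velocity $\dot\tau x/\tau$ is slightly larger than $x/t$. Precisely,
$$\frac{t\dot\tau}\tau=1+h,\qquad h=h(t):=\frac1{b\log t}.$$
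We thus measure the dissipation by
$$\mc{D}:=\av{t\alpha\,(|v|+|X|)^{b-2}\,|v-(1+h)X|^2}.$$

\begin{Proposition}[Sharp estimates]\label{p_sharp}
We have
$$\mc{K}+\mc{D}+|S+N\log\tau|\le C\qquad\hbox{and}\qquad\int^{+\infty}\mc{D}(t)\,\frac{{\rm d}t}t<\infty.$$
\end{Proposition}

\pf{Proof} Let $\eps(t):=2(b-1)h=2/(a\log t)$ and
$$\mc{G}:=\mc{F}+\eps B+\frac Nb\log\log t.$$
By \eqref{eq_F'} and \eqref{eq_B'},
$$t\,\mc{G}'\le-\av{t\alpha\,\big(d(v,X)-\eps\,\nabla\Psi(X)\cdot(v-X)\big)}-\frac{2B}{a(\log t)^2}+\frac N{b\log t}+Ct^{-\eps_0}.$$
We apply Lemma \ref{l_square}. As $t\alpha\le1$ and $(b-1)h^2\av{|X|^b}=B/(a(\log t)^2)$, we obtain
$$t\,\mc{G}'\le-c\,\mc{D}-\frac{(1-Ch)B}{a(\log t)^2}+\frac N{b\log t}+Ct^{-\eps_0}.$$
By \eqref{eq_B}, the two middle terms cancel to leading order. Thus
$$\mc{G}'\le-c\,\frac{\mc{D}}t+\frac C{t\,(\log t)^{1+\frac1{2b}}},$$
and the last term is integrable. On the other hand, \eqref{eq_F} and \eqref{eq_Slow} give $\mc{G}\ge\mc{K}-C$. Hence $\mc{G}$ and $\mc{K}$ are bounded, and $\mc{D}/t$ is integrable.

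Since $\eps B$ is bounded by \eqref{eq_B}, it follows from \eqref{eq_F} that $S+N\log\tau$ is bounded too. Finally, by \eqref{eq_equiv}, $\mc{D}\le C\mc{K}+Ch^2\av{|v|^b+|X|^b}\le C$. \QED

\begin{Lemma}[Compactness]\label{l_comp}
If $t_j\to+\infty$, then $(\varrho(t_j))_j$ is tight and equi-integrable.
\end{Lemma}

\pf{Proof} Let $\eps=2/(a\log t)=2\omega^{-b}$ and $\pi_t:=e^{-\eps\Psi(X)}/Z(t,\eps)$. The function $x\mapsto\Psi(X)$ has Lipschitz constant at most $t^{\gamma-1}$, so $\int\Psi(X)\rho=B+O(t^{\sigma+\gamma-1})$. By Proposition \ref{p_sharp}, \eqref{eq_B} and \eqref{eq_Z},
$$\int\rho\log\frac\rho{\pi_t}=S+\eps\int\Psi(X)\rho+\log Z(t,\eps)\le C.$$
By \eqref{eq_X}, $X(t,\tau y)/\omega\to y$ locally uniformly. Thus $\tau^N\pi_t(\tau y)$ converges pointwise to the probability density proportional to $e^{-2\Psi}$, and hence in $L^1$ by Scheff\'e's lemma. We conclude by \eqref{eq_entr_set}. \QED

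\subsection{Passage to the limit}

We now use the variable $y=x/\tau$ and put
$$\varrho_\ell(t,y):=\tau^N\rho_\ell(t,\tau y),\qquad U:=\dot\tau y=(1+h)\frac xt,\qquad\hbox{so that}\qquad\D y=\frac{v-U}\tau.$$
Since $\ell/\tau\to0$, the family $\varrho_\ell$ is tight as $t\to+\infty$, and $\int\varphi(\varrho_\ell-\varrho)\to0$ for every $\varphi\in\mc{C}_c(\R^N)$.

Fix $R>0$. On $\{|y|\le R\}$ we have $|X|\le R\omega$. Hence, by \eqref{eq_X} and for $t$ large,
$$t\alpha\ge\tfrac12,\qquad|U|\le2|X|,\qquad|U-(1+h)X|\le t^{-1/2}.$$
Therefore
$$\mc{D}_R:=\av{\mathbf{1}_{|y|\le R}\,(|v|+|U|)^{b-2}\,|v-U|^2}\le C\mc{D}+Ct^{-1}\log t.$$
By Proposition \ref{p_sharp}, $\mc{D}_R$ is bounded and $\mc{D}_R/t$ is integrable. As $\av{|v|^b}\le C\omega^b$, H\"older's inequality gives
\begin{equation}\label{eq_JR}
\mc{J}_R:=\av{\mathbf{1}_{|y|\le R}\,(|v|+|U|)^{b-2}\,|v-U|}\le C\omega^{\frac b2-1}\sqrt{\mc{D}_R}.
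\end{equation}
All the errors below will be controlled by $r(t):=t^{-1}\sqrt{\mc{D}_R/\log t}$. Since $\int_t^{t^2}\frac{{\rm d}t'}{t'\log t'}=\log2$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{eq_r}
\int_t^{t^2}r(t')\dd t'\le\Big(\log2\int_t^{+\infty}\mc{D}_R\,\frac{{\rm d}t'}{t'}\Big)^{1/2}\to0.
\end{equation}
We will average over these long intervals, and so we define the probability densities
$$\overline\varrho_t:=\frac1{\log2}\int_t^{t^2}\varrho_\ell(t')\,\frac{{\rm d}t'}{t'\log t'}.$$

\begin{Lemma}[Slow variation]\label{l_slow}
If $\varphi\in\mc{C}_c^\infty(\R^N\setminus\{0\})$, then $\int\varphi\,(\varrho(t)-\overline\varrho_t)\to0$.
\end{Lemma}

\pf{Proof} The function $q=\varphi(y)$ is admissible. On its support, $|y|\le R$ for some $R$, and $|U|\ge c\,\omega$. By Proposition \ref{p_bal} and \eqref{eq_JR},
$$\Big|\frac{\rm d}{{\rm d}t}\int\varphi\varrho_\ell\Big|\le\frac C\tau\,\omega^{2-b}\mc{J}_R+Ct^{-1-\eps_0}\le Cr(t)+Ct^{-1-\eps_0}.$$
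By \eqref{eq_r}, the oscillation of $\int\varphi\varrho_\ell$ on $[t,t^2]$ tends to zero. \QED

\begin{Lemma}[Balance of forces]\label{l_force}
For every $\varphi\in\mc{C}_c(\R^N)$, we have $\int\varphi\,\overline\varrho_t\to\int\varphi\,\Gamma_s$.
\end{Lemma}

\pf{Proof} Let $\Phi\in\mc{C}^\infty_c(B_R;\R^N)$, and consider
$$q:=\mu(t)\,\Phi(y)\cdot(\xi-\eta),\qquad\mu:=\frac\omega{\log t},\qquad\eta:=\nabla\Psi(U)=\dot\tau^{b-1}\nabla\Psi(y).$$
This function is admissible, because $b\ge2$ and the time-dependent factors are of logarithmic size. By \eqref{eq_equiv} and \eqref{eq_JR},
\begin{equation}\label{eq_q0}
|\av{q}|\le C\mu\,\mc{J}_R\le C\sqrt{\mc{D}_R/\log t}\to0.
\end{equation}
We have $\dot\tau=(1+h)\omega$, $\ddot\tau=(1+o(1))h\omega/t$, and $(b-1)h\omega^b=1$. Hence
$$\nu(t):=(b-1)\,\tau\,\dot\tau^{b-2}\,\ddot\tau\to1,\qquad\D\eta=\frac\nu\tau\nabla\Psi(y)+\frac{\dot\tau}\tau D^2\Psi(U)(v-U).$$
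Since $\mu/\tau=1/(t\log t)$, it follows that
\begin{align*}
\D q={}&-\frac{\nu\,\Phi\cdot\nabla\Psi(y)}{t\log t}+\dot\mu\,\Phi\cdot(\xi-\eta)-\mu\frac{\dot\tau}\tau\,\Phi\cdot D^2\Psi(U)(v-U)\\
&+\frac{\big((v-U)\cdot\nabla\big)\Phi\cdot(\xi-\eta)}{t\log t}.
\end{align*}
By \eqref{eq_equiv}, the averages of the second and third terms are bounded by $C\mu\mc{J}_R/t\le Cr$. The average of the fourth is bounded by $C\mc{D}_R/(t\log t)\le Cr$, because $\mc{D}_R$ is bounded. Proposition \ref{p_bal} then gives
$$\frac{\rm d}{{\rm d}t}\av{q}=\frac1{t\log t}\int\big(\dive\Phi-\nu\,\Phi\cdot\nabla\Psi\big)\varrho_\ell\dd y+O\big(r(t)+t^{-1-\eps_0}\big).$$
We integrate over $[t,t^2]$ and use \eqref{eq_q0} and \eqref{eq_r} to obtain
$$\int\big(\dive\Phi-\Phi\cdot\nabla\Psi\big)\,\overline\varrho_t\dd y\to0.$$
By tightness, every limit point of $\overline\varrho_t$ in the sense of measures is a probability measure $\varrho_\infty$. It satisfies $\nabla(e^\Psi\varrho_\infty)=0$ in the sense of distributions on $\R^N$, and thus $\varrho_\infty=\Gamma_s$. \QED

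\pf{Proof of Theorem \ref{t_main}} (i) By Lemma \ref{l_comp} and the Dunford--Pettis theorem, every sequence $\varrho(t_j)$ with $t_j\to+\infty$ has a subsequence that converges weakly in $L^1$. By Lemmas \ref{l_slow} and \ref{l_force}, the limit equals $\Gamma_s$ a.e. in $\R^N\setminus\{0\}$.

(ii) By Proposition \ref{p_sharp}, $T=E-S=N\log\tau+O(1)$.

(iii) Regard $y$, $X$ and $v$ as random variables with respect to the probability density $H$. By (i), the law of $y$ converges to $\Gamma_s$. We know that $X/\omega-y\to0$ locally uniformly in $y$, and that $\av{|v-X|^b}\le C\mc{K}\le C$. Hence the law of $v/\omega$ converges to $\Gamma_s$ as well. Consequently, the law of $\xi/\omega^{b-1}=\nabla\Psi(v/\omega)$ converges to the image of $\Gamma_s$ under $\nabla\Psi$. By \eqref{eq_marg}, the law of $\xi$ is the convolution of $|\hat u|^2$ with a Gaussian whose variance tends to zero, and the claim follows. \QED

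\pf{Proof of Corollary \ref{c_norms}} The first statement follows from the equi-integrability in Lemma \ref{l_comp}. By (ii), the rescaled frequency distributions in (iii) have bounded moments of order $2s$, so their moments of order $2r<2s$ converge. For $r=s$, the formula follows from (ii), since $2s(b-1)=b$ and $\int|y|^b\Gamma_s=N$. \QED

\section{Further convergence results}\label{s_strong}

We now prove Theorem \ref{t_strong}. Let $s=1$ and $u_0\in H^1(\R^N)$ with $|x|u_0\in L^2(\R^N)$. Let $\vartheta$ solve $\vartheta\ddot\vartheta=1$, $\vartheta(0)=2^{-1/2}$, $\dot\vartheta(0)=0$; then $\vartheta/\tau\to1$. We set
$$w(t,y):=\vartheta^{N/2}\,u(t,\vartheta y)\,e^{-i\vartheta\dot\vartheta|y|^2/2},\qquad n:=|w|^2,\qquad J:=\im(\bar w\nabla w),$$
$$\mc{K}_0:=\frac{|\nabla w|_2^2}{2\vartheta^2},\qquad\mc{E}:=\mc{K}_0+\int n\log\frac n{\Gamma_1}.$$
We use the following facts from \cite{CG}, written in the normalization \eqref{eq_norm}.
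\begin{itemize}
\item[(a)] In the sense of distributions,
$$\partial_tn+\frac{\dive J}{\vartheta^2}=0,\qquad\partial_tJ+\nabla n+yn=\frac1{\vartheta^2}\Big(\frac14\nabla\Delta n-\dive\re(\nabla w\otimes\nabla\bar w)\Big).$$
\item[(b)] $\mc{E}'=-2\mc{K}_0\dot\vartheta/\vartheta$. In particular, $\mc{E}\ge0$ is nonincreasing for $t\ge0$, and $\int_1^\infty\mc{K}_0\,{\rm d}t/t<\infty$.
\item[(c)] As $t\to+\infty$, $n\rightharpoonup\Gamma_1$ weakly in $L^1$ and $\int|y|^2n\to N$.
\end{itemize}

We write $\mc{S}(n):=\int n\log n$. The idea is to split $\mc{S}(n)$ into the contributions of about $\log t$ dyadic scales, by a variant of de Bruijn's identity. Each of them is bounded, on average in time, by $\mc{K}_0$ and summable errors. This is seen by testing the momentum equation with the gradient of the logarithm of a smoothed density, as in the entropy of Bresch and Desjardins \cite{BD}. Finally, (b) provides time intervals on which $\mc{K}_0\log t$ is small on average.

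Let $g$ be the probability density proportional to $e^{-\jp{z}}$, and let $G:=(1+\jp{z})g$. Then
$$\nabla G=-zg,\qquad g\le G,\qquad|\nabla g|+|\nabla^2g|\le Cg.$$
For $r\in(0,1]$, we put $g_r:=r^{-N}g(\cdot/r)$, define $G_r$ likewise, and let $n_r:=n*g_r>0$. We have $r\partial_rg_r=r^2\Delta G_r$ and $|\nabla\log n_r|\le C/r$. Hence
\begin{equation}\label{eq_bruijn}
-r\,\partial_r\mc{S}(n_r)=I_r:=r^2\int(\nabla n*G_r)\cdot\nabla\log n_r.
\end{equation}
Moreover, $\mc{S}(n_r)\to\mc{S}(n)$ as $r\to0^+$, by Jensen's inequality and lower semicontinuity. We also introduce
$$\Lambda_r:=r^2\int(J*G_r)\cdot\nabla\log n_r.$$

\begin{Lemma}[Estimates at one scale]\label{l_scale}
For $t\ge1$ and $r\in(0,1]$,
$$|I_r|\le Cr^2\vartheta^2\mc{K}_0,\qquad|\Lambda_r|\le Cr\vartheta\sqrt{\mc{K}_0},\qquad|I_r+\partial_t\Lambda_r|\le C\Big(\mc{K}_0+\frac{\sqrt{\mc{K}_0}}{r\vartheta}+r\Big).$$
\end{Lemma}

\pf{Proof} We have $|J|+|\nabla n|\le3\sqrt n\,|\nabla w|$. Since $G^2/g\in L^1$, the Cauchy--Schwarz inequality gives
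\begin{equation}\label{eq_CS}
\int\frac{\big((\sqrt n\,|\nabla w|)*G_r\big)^2}{n_r}\le\int|\nabla w|^2*\frac{G_r^2}{g_r}\le C\vartheta^2\mc{K}_0.
\end{equation}
This proves the first estimate. The second follows from $|J|_1\le|\nabla w|_2$.

By (a), the integrand of $\Lambda_r$ is absolutely continuous in time for every $y$, and
$$|\partial_t\nabla\log n_r|\le\frac C{r^2\vartheta^2}\,\frac{|J|*g_r}{n_r}.$$
Hence, by \eqref{eq_CS}, the term in which $\partial_t$ falls on $\nabla\log n_r$ contributes at most $C\mc{K}_0$. When $\partial_t$ falls on $J$, the term $-\nabla n$ in (a) produces $-I_r$. For the remaining terms we use $r^2|\nabla\log n_r|\le Cr$ and
$$|(yn)*G_r|_1\le C,\qquad|\nabla\Delta n*G_r|_1\le\frac{C|\nabla w|_2}{r^2},\qquad|\dive(\nabla w\otimes\nabla\bar w)*G_r|_1\le\frac{C|\nabla w|_2^2}r.$$
These bounds also justify the differentiation under the integral sign. \QED

\pf{Proof of Theorem \ref{t_strong}} Let $\kappa_j:=\int_{2^j}^{2^{j+1}}\mc{K}_0\,{\rm d}t/t$. By (b), $\sum_j\kappa_j<\infty$. Hence $j\kappa_j\to0$ along a subsequence, to which we restrict ourselves. On $[2^j,2^{j+1}]$ we have $\vartheta\simeq\vartheta_j:=2^j\sqrt j$. Fix $\chi\in\mc{C}^\infty_c(1,2)$ with $\chi\ge0$ and $\int\chi=1$, and write
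$$\mc{A}_j[F]:=2^{-j}\int_{\R}F(t)\,\chi(2^{-j}t)\dd t.$$
By Lemma \ref{l_scale} and an integration by parts in time,
$$\mc{A}_j[I_r]\le Cr^2\vartheta_j^2\kappa_j\qquad\hbox{and}\qquad\mc{A}_j[I_r]\le C\Big(\kappa_j+\frac{\sqrt{\kappa_j}}{r\vartheta_j}+r+r\sqrt{j\kappa_j}\Big).$$
Fix $r_0\in(0,1)$. We integrate in ${\rm d}r/r$, using the first bound on $(0,1/\vartheta_j)$ and the second on $(1/\vartheta_j,r_0)$. Since $\log\vartheta_j\le Cj$, identity \eqref{eq_bruijn} yields
$$\mc{A}_j\big[\mc{S}(n)-\mc{S}(n_{r_0})\big]\le C\big(j\kappa_j+\sqrt{\kappa_j}+r_0+r_0\sqrt{j\kappa_j}\big)=Cr_0+o(1),$$
with $C$ independent of $r_0$.

By (c), as $t\to+\infty$, the functions $n_{r_0}(t)$ converge pointwise to $\Gamma_1*g_{r_0}$. They are uniformly bounded and have bounded second moments. Therefore
$$\mc{S}(n_{r_0})\to\mc{S}(\Gamma_1*g_{r_0})\le\mc{S}(\Gamma_1).$$
Again by (c), $\int n\log\Gamma_1\to\mc{S}(\Gamma_1)$. Altogether, $\mc{A}_j[\mc{E}]\le Cr_0+o(1)$. As $\mc{E}$ is nonincreasing and $r_0$ is arbitrary, we conclude that $\mc{E}(t)\to0$.

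Passing from $n$ to $\varrho$ changes the entropy by $N\log(\tau/\vartheta)\to0$, and multiplies the second moment by $(\vartheta/\tau)^2\to1$. Thus $\int\varrho\log(\varrho/\Gamma_1)\to0$, and the convergence in $L^1$ follows from \eqref{eq_gibbs}. \QED

\end{document}
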